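\documentclass[prd,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Growth rate and threshold of preheating with higher dimensional interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillating field can lose its energy by preheating even if it couples to matter only through a higher dimensional operator $\phi^{2n}\chi^2$. Existing estimates of this process rely on an approximate formula for one zero crossing and on random phases between the crossings. We solve the linear problem in a matter-dominated Universe, to leading exponential order, without either assumption. In broad resonance the comoving number density grows by the factor $1/\sin^2[\pi/(2n+2)]$ per zero crossing. For $\phi^4\chi^2$ this factor is $4$, instead of the earlier estimate $5.4$. We also find the total amplification accumulated until the resonance ends. These results give the number of oscillations needed for the energy transfer, and a sharp critical mass above which the transfer fails.
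\end{abstract}

\maketitle

\section{Introduction}

When inflation ends, the energy of the Universe is stored in an oscillating scalar field, and it has to be passed to particles before the hot Universe can begin. The first stage of this process can be a parametric resonance, called preheating~\cite{TB,KLS}. The mechanism is also available to other oscillating fields, such as moduli and curvatons. These fields often couple to matter only through operators suppressed by a cutoff $\Lambda$. It is therefore important to know how fast the resonance is for such operators, and whether it lasts long enough to drain the oscillation.

Odd powers of $\phi$, which make the produced field $\chi$ tachyonic, were considered in Ref.~\cite{Dufaux}. For even powers, the production in one zero crossing was estimated by steepest descent in Ref.~\cite{EIMM} and by exact WKB analysis in Ref.~\cite{EM}. Enomoto, Maekawa and Matsuda~\cite{EMM} iterated the first estimate for $g^2\phi^4\chi^2/\Lambda^2$ in an expanding Universe. They found a growth factor $1+4\pi^2/9\simeq5.4$ per crossing, and a required number of oscillations that does not depend on the mass of $\phi$. Like the standard theory~\cite{KLS}, their calculation treats the phases between the crossings as random. Three questions remain.
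\begin{enumerate}
\item Random phases can be averaged either in the occupation number or in its logarithm, and the two rates are different. One might expect the first average to describe the number density, which is a sum over many modes.
\item One might suspect that neither average is correct. The phases are fixed by the background, and in the late stage they vary slowly and regularly~\cite{KLS,CNM}.
\item One might expect that a weaker interaction only delays the energy transfer.
\end{enumerate}

In this paper we answer these questions directly from the mode equation, for every power $\phi^{2n}\chi^2$ with $n\ge2$. The growth law is Eq.~(\ref{growth}), the total amplification is Eq.~(\ref{total}), and their consequences are Eqs.~(\ref{Jstar}) and (\ref{mc}). We are not aware of an earlier derivation of such a growth law for the actual, non-random phases.

Several ideas are borrowed from spectral theory. Herman~\cite{Herman} and Avila and Bochi~\cite{AB} used holomorphic dependence on a phase to evaluate products of matrices, and Kr\"uger~\cite{Kruger} studied related products with deterministic polynomial phases. Subharmonicity in the energy was exploited by Craig and Simon~\cite{CS}. Lyapunov exponents of slowly varying potentials were found by Simon and Zhu~\cite{SZ} and by Fedotov and Klopp~\cite{FK}. The steps needed for our problem are derived below.

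\section{What is missing in the usual estimate?}

We consider real fields with the potential
\begin{equation}
V=\frac12m_\phi^2\phi^2+\frac{g^2}{2}\frac{\phi^{2n}}{\Lambda^{2n-2}}\chi^2,\qquad n=2,3,\dots
\end{equation}
The background is matter dominated. With $z=m_\phi t$ we take $a=z^{2/3}$, for which $\phi=\Phi\sin z/z$ is an exact solution. As in Ref.~\cite{EMM}, back-reaction is neglected, and the transfer is said to be complete when $\rho_\chi$ reaches $\rho_\phi$. The mode $X=a^{3/2}\chi_k$ obeys
\begin{equation}
\label{mode}
X''+\omega^2X=0,\qquad \omega^2=Ez^{-4/3}+M^2,\qquad M=\lambda\left|\frac{\sin z}{z}\right|^n,
\end{equation}
where
\begin{equation}
E=\frac{k^2}{m_\phi^2},\qquad \lambda=\frac{g\Phi^n}{m_\phi\Lambda^{n-1}}.
\end{equation}
We start from the instantaneous vacuum at $z=\pi/2$. The occupation number, defined by $2n_k+1=\omega|X|^2+|X'|^2/\omega$, is evaluated at $z=(J+\frac12)\pi$, after $J$ zero crossings.

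Near the crossing $z_j=\pi j$ we set $h_j=\lambda z_j^{-n}$ and $\tau=h_j^{1/(n+1)}(z-z_j)$. For large $h_j$, Eq.~(\ref{mode}) is approximated by
\begin{equation}
\label{local}
X_{\tau\tau}+(\epsilon+\tau^{2n})X=0
\end{equation}
with $\epsilon=\epsilon_j$, where
\begin{equation}
\epsilon_j=\frac{k^2}{k_*^2}\,z_j^{\sigma},\qquad k_*=m_\phi\lambda^{1/(n+1)},\qquad \sigma=\frac{2(n-2)}{3(n+1)}\ge0 .
\end{equation}
Let $N(\epsilon)$ be the occupation number that Eq.~(\ref{local}) creates from the vacuum. For $n_k\gg1$, one crossing multiplies $n_k$ by~\cite{KLS}
\begin{equation}
\label{usual}
1+2N-2\sqrt{N(1+N)}\,\sin\vartheta ,
\end{equation}
where the phase $\vartheta$ depends on the previous history. If $\vartheta$ is uniformly distributed, the mean of this factor is $1+2N$. This is the rule used in Ref.~\cite{EMM}, with the estimate $N(0)\simeq2\pi^2/9$. The mean of its logarithm is $\ln(1+N)$, which is known to describe typical growth when the phases are random~\cite{BGS,AminB}. Thus we need the exact $N$, the effect of the true phases, and a treatment of the stage $h_j\lesssim1$, where Eq.~(\ref{local}) fails.

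We count the particles with $k\le Jk_*$, since Eq.~(\ref{UV}) will show that harder modes are not amplified. The comoving number is
\begin{equation}
\mathcal N_J\equiv\frac{a^3n_\chi}{k_*^3}=\frac{1}{2\pi^2k_*^3}\int_0^{Jk_*}dk\,k^2n_k .
\end{equation}
Below, $C$ denotes constants independent of $\lambda$ and $J$, the symbol $\asymp$ means equality up to such constants, and $J^{O(1)}$ is a factor between $C^{-1}J^{-C}$ and $CJ^C$. For $\lambda\ge1$ the counted modes have $\omega=\lambda J^{O(1)}$ at the final time, while $\rho_\phi\asymp m_\phi^2\Phi^2/J^2$. Hence
\begin{equation}
\label{ratio}
\frac{\rho_\chi}{\rho_\phi}=\eta\,\mathcal N_J\,J^{O(1)},\qquad
\eta\equiv\lambda^{\frac{n+4}{n+1}}\frac{m_\phi^2}{\Phi^2}.
\end{equation}
For $n=2$ one has $\eta=(g\Phi/\Lambda)^2$, as in Ref.~\cite{EMM}.

\section{Model and calculation}

We begin with a single crossing, which can be treated exactly. We then combine many crossings in broad resonance, and finally follow the modes until the resonance ends.

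\subsection{Simplest case: one zero crossing}

Put $\psi=\pi/(2n+2)$. We use the following result of Sibuya~\cite{Sibuya}. For $n\ge2$ the equation $-y_{xx}+x^{2n}y=\varepsilon y$ has a unique solution with $y\sim x^{-n/2}\exp[-x^{n+1}/(n+1)]$ in $|\arg x|<3\psi$. The asymptotic form may be differentiated, and $y$ and $y_x$ are entire in $\varepsilon$, of order at most $(n+1)/2n$. Then
\begin{equation}
f(\tau)=e^{-in\psi/2}\,y(e^{-i\psi}\tau)\big|_{\varepsilon=e^{2i\psi}\epsilon}
\end{equation}
solves Eq.~(\ref{local}), and $f\sim\tau^{-n/2}\exp[i\tau^{n+1}/(n+1)]$ as $\tau\to+\infty$.

For any function of $\epsilon$ we write $\tilde f(\epsilon)=\overline{f(\bar\epsilon)}$. A solution can be expanded as $\alpha f(-\tau)+\beta\tilde f(-\tau)$, or as $\alpha_{\rm out}\tilde f(\tau)+\beta_{\rm out}f(\tau)$. Taking Wronskians and using $\tilde ff_\tau-\tilde f_\tau f=2i$, we find
\begin{equation}
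\label{S}
\begin{pmatrix}\alpha_{\rm out}\\ \beta_{\rm out}\end{pmatrix}=S\begin{pmatrix}\alpha\\ \beta\end{pmatrix},\qquad
S=\begin{pmatrix}A&\tilde B\\ B&\tilde A\end{pmatrix},\qquad
A=-iff_\tau\big|_0,\qquad B=\frac i2(\tilde ff_\tau+\tilde f_\tau f)\big|_0 .
\end{equation}
Integrating $\partial_\tau\,{\rm Im}(X\overline{X_\tau})={\rm Im}\,\epsilon\,|X|^2$ gives
\begin{equation}
\label{flux}
|\alpha_{\rm out}|^2-|\beta_{\rm out}|^2=|\alpha|^2-|\beta|^2+{\rm Im}\,\epsilon\int_{-\infty}^\infty|X|^2d\tau .
\end{equation}
In particular $A\ne0$ for ${\rm Im}\,\epsilon\ge0$, and $|A|^2=1+|B|^2=1+N$ for real $\epsilon$.

Now take $\epsilon\ge0$. Multiplying the equation for $y$ by $\bar y$ and integrating over $x>0$, we obtain
\begin{equation}
\bar ff_\tau\big|_0=-e^{-i\psi}I_1+e^{i\psi}\epsilon I_0,\qquad
I_0=\int_0^\infty|y|^2dx,\qquad I_1=\int_0^\infty(|y_x|^2+x^{2n}|y|^2)dx .
\end{equation}
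The imaginary part of the left-hand side is $1$, and the modulus of its real part is $|B|$. Therefore
\begin{equation}
\label{Nmax}
N(\epsilon)=\cot^2\psi\left(\frac{I_1-\epsilon I_0}{I_1+\epsilon I_0}\right)^2\le N(0)=\cot^2\psi .
\end{equation}
The value at $\epsilon=0$ is known from the solution in Bessel functions~\cite{Dodonov}. What we need is that no other mode exceeds it. For $n=2$ and $3$, $N(0)$ is $3$ and $3+2\sqrt2$, close to the numerical values $2.8$ and $5.5$ reported in Ref.~\cite{EIMM}.

The whole spectrum is also determined. The function $A\propto y(0)y_x(0)$ is the spectral determinant~\cite{Voros} of $-\partial_x^2+x^{2n}$. Its zeros are the eigenvalues $\varepsilon_l$ and its order is less than one, so that
\begin{equation}
1+N(\epsilon)=\frac1{\sin^2\psi}\prod_{l\ge0}\left|1-\frac{e^{2i\psi}\epsilon}{\varepsilon_l}\right|^2 .
\end{equation}
The zeros of $N$ are the reflectionless energies of Ref.~\cite{ABB}.

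\subsection{Matching to the expanding Universe}

We call the interval $|z-z_j|\le\pi/2$ the $j$th cell. At the ends of the cells we use the variables $(\alpha,\beta)=(MX\pm iX')/\sqrt{2M}$. Let $T_j$ carry them through the $j$th cell, and let $\mathcal T_J=T_J\cdots T_1$. These matrices are entire in $E$ and have unit determinant. Their norms are unchanged by $E\to\bar E$.

If $M$ were replaced by $\omega$ in the definition, the squared moduli of the entries of $\mathcal T_J$ would add up to $4n_k+2$. For $k\le Jk_*$ and $h_J$ bounded below, $\omega/M=J^{O(1)}$ at both ends. Thus
\begin{equation}
\label{norm}
\ln(1+n_k)=2\ln\|\mathcal T_J\|+O(\ln J).
\end{equation}

We use two elementary estimates, valid for any positive reference frequency $\nu(z)$. First, expand $X$ in the functions $\nu^{-1/2}\exp(\mp i\int\nu)$. By variation of constants~\cite{Olver}, the coefficients evolve with a matrix that differs from the identity by at most $e^{\mathcal V}-1$, where
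\begin{equation}
\label{LG}
\mathcal V=\int\frac{dz}{\nu}\left|\omega^2-\nu^2+\nu^{1/2}(\nu^{-1/2})''\right| .
\end{equation}
Second, for real $\omega^2$, differentiation of $Q=\nu|X|^2+|X'|^2/\nu$ gives
\begin{equation}
\label{Q}
|(\ln Q)'|\le\frac{|\nu'|+|\omega^2-\nu^2|}{\nu}.
\end{equation}

{\it Bounded $\epsilon_j$.} Let $\epsilon_j$ stay in a bounded set of the complex plane. In the $j$th cell, Eq.~(\ref{mode}) is exactly
\begin{equation}
X_{\tau\tau}+\left[\epsilon_j(z/z_j)^{-4/3}+\tau^{2n}U(z-z_j)^2\right]X=0,\qquad
U(x)=\left(\frac{\sin x}{x\,(1+x/z_j)}\right)^{n}.
\end{equation}
Here $U(0)=1$, and $1/U$, $U$ and the derivatives of $U$ are bounded uniformly in $j$.

For $|\tau|\ge R\ge1$ we apply Eq.~(\ref{LG}), in the variable $\tau$, with $\nu=|\tau|^nU$. The integrand is $O(|\tau|^{-n})$, so $\mathcal V=O(R^{1-n})$ uniformly in $j$ and $h_j$. The same bound holds for Eq.~(\ref{local}). For $|\tau|\le R$, both the equation and the basis functions at $\tau=\pm R$ converge to those of Eq.~(\ref{local}) as $h_j\to\infty$. Taking $h_j\to\infty$ and then $R\to\infty$, we obtain, uniformly in $j$,
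\begin{equation}
\label{match}
T_j=D(\theta_j^+)S(\epsilon_j)D(\theta_j^-)+o(1),\qquad D(\theta)={\rm diag}(e^{-i\theta},e^{i\theta}).
\end{equation}
Here $\theta_j^-$ and $\theta_j^+$ are the integrals of $M$ over the left and right halves of the cell. They are real and independent of $k$. This is where $n\ge2$ is essential.

If instead $h_j$ stays in a compact subset of $(0,\infty)$, the coefficients of Eq.~(\ref{mode}) are bounded. Together with Eq.~(\ref{match}), this shows that
\begin{equation}
\label{bounded}
\|T_j^{\pm1}\|\le C\quad\text{if $|\epsilon_j|$ and $1/h_j$ are bounded.}
\end{equation}

{\it Large momenta.} For real $E\ge1$ we apply Eq.~(\ref{LG}) with $\nu=\omega$. The integrand is at most
\begin{equation}
C\,\frac{|(\omega^2)''|}{\omega^3}+C\,\frac{|(\omega^2)'|^2}{\omega^5}
\le C\,\frac{h_j^2(z-z_j)^{2n-2}}{\omega^3}+\frac{C}{z^2\omega}.
\end{equation}
The integral of the last term over all $z$ is at most $CE^{-1/2}$. The other term contributes at most
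\begin{equation}
C\int\frac{\tau^{2n-2}\,d\tau}{(\epsilon_j+\tau^{2n})^{3/2}}\asymp\epsilon_j^{-\gamma},\qquad \gamma=\frac{n+1}{2n},
\end{equation}
in the $j$th cell. At the ends of the cells $|\omega'|/\omega^2\le n$, so the change of basis there is bounded. Since $\epsilon_j=\epsilon_J(j/J)^\sigma$ and $\sigma\gamma<1/3$, the sum over the cells gives
\begin{equation}
\label{UV}
\ln(1+n_k)\le C\left(1+J\epsilon_J^{-\gamma}\right).
\end{equation}
For $k>Jk_*$ the right-hand side is bounded, as announced.

\subsection{Growth of the number density in broad resonance}

We take $J\to\infty$ and $h_J\to\infty$, which means $1\ll J\ll\lambda^{1/n}$. The modes are labelled by $\epsilon\equiv\epsilon_J$. For real $\epsilon$ the product $\mathcal T_J$ is sensitive to every phase. We therefore calculate it for complex $\epsilon$, where the memory of the phases is short, and return to the real axis afterwards.

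{\it Complex momentum.} Fix $\epsilon$ with ${\rm Im}\,\epsilon>0$, and a small $\delta>0$. By Eq.~(\ref{bounded}), dropping the first $\delta J$ cells changes $\ln\|\mathcal T_J\|$ by $O(\delta J)$. The remaining $\epsilon_j$ lie in a compact subset of the upper half plane. There, by Eq.~(\ref{flux}), $|\alpha|\ge|\beta|$ implies $|\alpha_{\rm out}|>|\beta_{\rm out}|$ for every nonzero solution. Hence the functions
\begin{equation}
F_j(w)=\frac{B+\tilde Aw}{A+\tilde Bw}\bigg|_{\epsilon_j},\qquad b_j=\frac{\tilde B}{A}\bigg|_{\epsilon_j}
\end{equation}
satisfy $|F_j(w)|\le q$ for $|w|\le1$ and $|b_j|\le q$, with a common $q<1$.

Let $(\alpha_j,\beta_j)$ be the vector on which $S(\epsilon_j)$ acts in Eq.~(\ref{match}), and put $w_j=\beta_j/\alpha_j$. Then
\begin{equation}
w_{j+1}=\zeta_jF_j(w_j)+o(1),\qquad \zeta_j=e^{2i\theta_j},\qquad \theta_j=\int_{z_j}^{z_{j+1}}M\,dz .
\end{equation}
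If initially $|w|\le1/2$, then $|w_j|\le(1+q)/2$ throughout, and
\begin{equation}
\label{split}
\sum_j\ln\left|\frac{\alpha_{j+1}}{\alpha_j}\right|=\sum_j\ln|A(\epsilon_j)|+{\rm Re}\sum_j\ln(1+b_jw_j)+o(J).
\end{equation}
All the interference is in the last sum. We will show that it is $o(J)$.

By the Schwarz--Pick lemma, $F_j$ contracts the hyperbolic distance of the unit disc by the factor $q$. For fixed $l$ we also have $\epsilon_{j-l}-\epsilon_j\to0$. Therefore, apart from the first $l$ steps,
\begin{equation}
w_j=P_j+O(q^l)+o(1),\qquad P_j=\zeta_{j-1}F_j\big(\zeta_{j-2}F_j(\cdots\zeta_{j-l}F_j(0))\big).
\end{equation}
As a function of $\zeta_{j-1},\dots,\zeta_{j-l}$, the quantity $\ln(1+b_jP_j)$ is holomorphic and bounded on the polydisc of radius $1/q$, and it vanishes at the origin. Its Taylor series converges uniformly for $|\zeta|=1$ and has no constant term. The coefficients are continuous functions of $j/J$, so they can be approximated by step functions. It is thus enough to show that
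\begin{equation}
\label{weyl}
\sum_{sJ<j\le s'J}e^{i\Theta(j)}=o(J),\qquad \Theta(j)=2\sum_{i=1}^ld_i\,\theta_{j-i},
\end{equation}
for all fixed rational $0<s<s'\le1$ and all fixed integers $d_i\ge0$, not all zero.

{\it The phases.} The important point is that no $d_i$ is negative. The phases are the values at the integers of
\begin{equation}
\theta(x)=\lambda\int_0^\pi\frac{\sin^nz}{(\pi x+z)^n}\,dz ,
\end{equation}
and each derivative of this function has a fixed sign. The terms of $\Theta$ therefore cannot cancel, and for every $p\ge1$
\begin{equation}
\label{deriv}
(-1)^p\,\Theta^{(p)}(x)\asymp h_JJ^{-p}\qquad(sJ\le x\le J).
\end{equation}
We consider two overlapping cases.

(a) Suppose that $J\ge\lambda^c$ for some fixed $c>0$. Van der Corput's estimate (Theorems 5.9, 5.11 and 5.13 of Ref.~\cite{Titch}) states the following. If $p\ge2$ and $|\Theta^{(p)}|\asymp\Delta$ on an interval of length $\asymp J$, then the sum of $e^{i\Theta(j)}$ over that interval is
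\begin{equation}
O\!\left(J\Delta^{1/(2K-2)}+J^{1-2/K}\Delta^{-1/(2K-2)}\right),\qquad K=2^{p-1}.
\end{equation}
This is $o(J)$ if $\Delta\to0$ and $J^2\Delta\to\infty$. Choose the smallest $p\ge2$ with $h_J\le J^{p-1/2}$. This $p$ is bounded because $h_J\le J^{1/c}$. Then $\Delta=h_JJ^{-p}$ satisfies $\Delta\le J^{-1/2}$ and $J^2\Delta\ge\min(h_J,J^{1/2})$. Thus Eq.~(\ref{weyl}) holds with no condition on $\lambda$.

(b) Suppose that $\lambda\in[\lambda_0,2\lambda_0]$ and $J\le\lambda_0^{1/(n+2)}$, with $J\to\infty$ arbitrarily slowly. The function $\Theta$ is proportional to $\lambda$, and Eq.~(\ref{deriv}) gives $|\Theta(j)-\Theta(j')|\asymp\lambda|j-j'|J^{-n-1}$. The mean square of the sum (\ref{weyl}) over $\lambda$ is therefore $O(J+J^{n+2}\ln J/\lambda_0)=o(J^2)$. There are countably many such sums, say $\Sigma_1,\Sigma_2,\dots$, and the mean of $\sum_i2^{-i}|\Sigma_i|/J$ tends to zero. By Markov's inequality, all of them are $o(J)$ outside a set of $\lambda$ whose relative measure tends to zero. In case (b) we exclude this set, which does not depend on $k$.

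We apply Eq.~(\ref{split}) to the initial vectors $(1,0)$ and $(1,1/2)$, whose images control the norm. Taking $J\to\infty$, then $l\to\infty$ and then $\delta\to0$, we find
\begin{equation}
\label{ulimit}
v_J(\epsilon)\equiv\frac1J\ln\|\mathcal T_J\|\ \longrightarrow\ u(\epsilon)\equiv\int_0^1\ln|A(\epsilon s^\sigma)|\,ds\qquad({\rm Im}\,\epsilon>0).
\end{equation}

{\it Real momentum.} Extend $u$ by $u(\bar\epsilon)=u(\epsilon)$. It is continuous in the plane and harmonic off the real axis. The functions $v_J$ are subharmonic and non-negative, and they are locally uniformly bounded by Eq.~(\ref{bounded}). They converge to $u$ off the real axis, and hence in $L^1$ on bounded sets of the plane.

At any point, $v_J$ is at most its average over a small disc around that point. These averages converge to those of $u$, uniformly on bounded sets. Since $u$ is continuous, it follows that
\begin{equation}
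\label{upper}
v_J\le u+o(1)\quad\text{uniformly on bounded sets, including the real axis.}
\end{equation}
Next, let $I$ be a bounded real interval. Take an upper half disc with $I$ strictly inside its diameter, and let $\varpi$ be its harmonic measure seen from an interior point $\epsilon_0$. Subharmonicity gives
\begin{equation}
\int(u-v_J)\,d\varpi\le u(\epsilon_0)-v_J(\epsilon_0)\to0 .
\end{equation}
Together with Eq.~(\ref{upper}), this implies $\int|u-v_J|\,d\varpi\to0$. The density of $\varpi$ is bounded below on $I$, so
\begin{equation}
\label{L1}
\int_I|v_J-u|\,d\epsilon\to0 .
\end{equation}

Using Eq.~(\ref{norm}), we arrive at the spectrum
\begin{equation}
\label{spectrum}
\frac1J\ln(1+n_k)\ \longrightarrow\ \int_0^1\ln\left[1+N(\epsilon s^\sigma)\right]ds .
\end{equation}
The convergence is in the mean on every bounded interval of $\epsilon\ge0$, and the limit is also a uniform asymptotic upper bound there. For $n=2$ the limit is simply $\ln[1+N(k^2/k_*^2)]$.

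By Eq.~(\ref{Nmax}), the limit is largest at $\epsilon=0$. We can now integrate over $k$. Equation~(\ref{upper}) bounds $n_k$ for $\epsilon$ below a large constant, and Eq.~(\ref{UV}) bounds it above that constant. Conversely, on a fixed interval close to $\epsilon=0$, Eq.~(\ref{L1}) shows that at least half of the modes grow at nearly the maximal rate. All the phase space factors are $J^{O(1)}$. The result, in both cases (a) and (b), is
\begin{equation}
\label{growth}
\boxed{\ \mathcal N_J=\left(\sin^2\frac{\pi}{2n+2}\right)^{-J+o(J)}\qquad(1\ll J\ll\lambda^{1/n}).\ }
\end{equation}
The growth factor per crossing is $4$ for $\phi^4\chi^2$, $4+2\sqrt2$ for $\phi^6\chi^2$, and $6+2\sqrt5$ for $\phi^8\chi^2$.

\subsection{Beyond broad resonance}

Broad resonance ends at $z\sim L\equiv\lambda^{1/n}$. In terms of $s=z/L$ and $\mathcal E=EL^{-4/3}$, we have
\begin{equation}
\omega^2=\mathcal Es^{-4/3}+s^{-2n}\sin^{2n}z,\qquad h_j=s_j^{-n},\qquad\epsilon_j=\mathcal Es_j^\sigma ,
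\end{equation}
where $s_j=z_j/L$. This is a Hill equation with slowly varying coefficients. Let $\mu(e,h)\ge0$ be the Floquet exponent of the frozen equation
\begin{equation}
\label{hill}
X''+(e+h^2W^2)X=0,\qquad W=|\sin z|^n ,
\end{equation}
so that $\exp(\pi\mu)$ is the spectral radius of its monodromy matrix. Define
\begin{equation}
\Gamma(\mathcal E,s)=\int_0^s\mu(\mathcal Ex^{-4/3},x^{-n})\,dx,\qquad G(s)=2\sup_{\mathcal E\ge0}\Gamma(\mathcal E,s).
\end{equation}
The derivation of Eq.~(\ref{bounded}) also applies to the frozen equation. The integrand is therefore bounded for bounded complex $\mathcal E$ and bounded $x$, and $\Gamma$ is continuous in $\mathcal E$.

We take $L\to\infty$ and $\pi J/L\to s\in(0,\infty)$, and again start with ${\rm Im}\,\mathcal E>0$. A Floquet solution whose multiplier has unit modulus would satisfy
\begin{equation}
\label{noband}
\int_0^\pi|X'|^2dz=\int_0^\pi(e+h^2W^2)|X|^2dz ,
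\end{equation}
which is impossible for ${\rm Im}\,e\ne0$ and real $h$. The multipliers are thus $\xi^{\pm1}$ with $|\xi|>1$, and $\Gamma$ is harmonic in $\mathcal E$ off the real axis.

The cells with $s_j<\delta$ change $\ln\|\mathcal T_J\|$ by $O(\delta L)$. In the other cells, $T_j$ differs from the frozen monodromy matrix by $O(1/L)$, and the eigenvectors of that matrix change by $O(1/L)$ from one cell to the next. In the moving eigenbasis,
\begin{equation}
T_j={\rm diag}(\xi_j,\xi_j^{-1})+O(1/L),
\end{equation}
with $|\xi_j|$ bounded away from $1$. The norm of each factor is at most $|\xi_j|+O(1/L)$. For large $L$ the cone of vectors $(x_1,x_2)$ with $|x_2|\le|x_1|$ is invariant, and inside it $|x_1|$ is multiplied by $|\xi_j|+O(1/L)$. The logarithm of the norm of the product is therefore $\sum_j\ln|\xi_j|+O(1)$, which is a Riemann sum. Letting $\delta\to0$, we obtain
\begin{equation}
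\frac1L\ln\|\mathcal T_J\|\ \longrightarrow\ \Gamma(\mathcal E,s).
\end{equation}

The functions on both sides have all the properties used to derive Eqs.~(\ref{upper}) and (\ref{L1}). The same argument brings us back to real $\mathcal E$, and Eq.~(\ref{UV}) again controls large momenta. Consequently,
\begin{equation}
\label{late}
\ln(1+\mathcal N_J)=\left[G(s)+o(1)\right]L\qquad(\pi J/L\to s).
\end{equation}
No value of $\lambda$ is excluded here. A single mode can enter an instability band along the decaying direction, but Eq.~(\ref{L1}) shows that such accidents do not affect the leading exponent of the number density.

It remains to show that little happens later. We use Eq.~(\ref{Q}) with $\nu^2=Ez^{-4/3}+\lambda^2z^{-2n}$, for which $Q=2n_k+1$ at the ends of the cells. Here $|\nu'|/\nu\le n/z$ and $|\omega^2-\nu^2|/\nu\le\lambda z^{-n}$. Between $z=s_1L$ and any later time, $\ln(2n_k+1)$ therefore changes by at most
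\begin{equation}
n\ln\frac{z}{s_1L}+\frac{L\,s_1^{1-n}}{n-1}
\end{equation}
for every real $k$. We combine this with the estimates at $s_1$ and let $s_1\to\infty$. For $J/L\to\infty$ with $\ln J=o(L)$, the result is
\begin{equation}
\label{total}
\boxed{\ \mathcal N_J=\exp\left\{[C_n+o(1)]\,\lambda^{1/n}\right\},\qquad
C_n=2\sup_{\mathcal E\ge0}\int_0^\infty\mu(\mathcal Es^{-4/3},s^{-n})\,ds .\ }
\end{equation}
The number $C_n=G(\infty)$ depends only on $n$. We show in the next section that it is finite and positive.

\section{Number of oscillations and critical mass}

\subsection{Size of the total amplification}

For an upper bound, take $e\ge0$ and apply Eq.~(\ref{Q}) to Eq.~(\ref{hill}) with $\nu^2=e+h^2\max(W,W_0)^2$, where $0<W_0\le1$. Over one period, $\int|\nu'|/\nu\le2\ln(1/W_0)$. The other term is at most $hW_0$, and it vanishes outside a set of length at most $\pi W_0^{1/n}$. Thus
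\begin{equation}
2\mu(e,h)\le\frac2\pi\ln\frac1{W_0}+hW_0^{1+1/n}.
\end{equation}
The choice $W_0=\min(1,1/h)$ gives an integrable bound that is uniform in $\mathcal E$. Hence $G$ is continuous and $C_n<\infty$. For $n=2$ we choose $W_0=\min[1,(s/s_0)^{4/3}]$ with $s_0^2=3\pi/4$. Integration over $s$ then gives $C_2\le3/s_0+1/s_0=8/\sqrt{3\pi}$.

For a lower bound, we set $\mathcal E=0$ and use a trace formula of the type introduced by Marchenko and Ostrovskii~\cite{MO}. By Eq.~(\ref{noband}), $\mu(0,h)$ is positive and harmonic for ${\rm Im}\,h>0$. It is continuous up to the real axis, where it is even. Its Poisson representation reads
\begin{equation}
\label{poisson}
\frac{\mu(0,iy)}{y}=c_\infty+\frac2\pi\int_0^\infty\frac{\mu(0,h)}{h^2+y^2}\,dh ,
\end{equation}
where $c_\infty$ is the limit of the left-hand side as $y\to\infty$. Equation~(\ref{Q}) with $\nu=y(W+\delta)$ and $\delta\to0$ shows that $c_\infty\le\langle W\rangle$, the brackets denoting the average over a period.

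For small $y$, let $r=X'/X$ for the positive growing Floquet solution. It is periodic and obeys $r'+r^2=y^2W^2$, with $\langle r\rangle=\mu$. Averaging gives $\langle r^2\rangle=y^2\langle W^2\rangle$, and hence $r-\mu=O(y^2)$. It follows that
\begin{equation}
\mu^2=y^2\langle W^2\rangle-\langle(r-\mu)^2\rangle,\qquad r'=y^2\left(W^2-\langle W^2\rangle\right)+O(y^3).
\end{equation}
Write $\mathcal M_p=\int_0^\infty\mu(0,h)h^{-p}dh$. The limit $y\to0$ of Eq.~(\ref{poisson}) gives
\begin{equation}
\mathcal M_2\ge\frac\pi2\left(\sqrt{\langle W^2\rangle}-\langle W\rangle\right)>0 ,
\end{equation}
so that $C_n>0$.

For $n=2$ we have $W^2=\frac38-\frac12\cos2z+\frac18\cos4z$, and therefore $\mu^2=\frac38y^2-\frac{65}{2048}y^4+O(y^5)$. Comparing the first two orders of Eq.~(\ref{poisson}), we find
\begin{equation}
\mathcal M_2\ge\frac\pi2\left(\sqrt{\frac38}-\frac12\right)>0.1765,\qquad
\mathcal M_4=\frac\pi2\,\frac{65}{4096}\sqrt{\frac83}<0.0408 .
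\end{equation}
The substitution $h=s^{-2}$ gives $C_2\ge\mathcal M_{3/2}$, and H\"older's inequality gives $\mathcal M_{3/2}\ge\mathcal M_2^{5/4}\mathcal M_4^{-1/4}>0.254$. Altogether,
\begin{equation}
\label{C2}
\frac14<C_2\le\frac{8}{\sqrt{3\pi}}<2.61 .
\end{equation}

\subsection{Energy transfer}

According to Eq.~(\ref{ratio}), the transfer requires $\ln\mathcal N_J\simeq\ell\equiv\ln(1/\eta)$. We consider a weak interaction, $\ell\to\infty$, together with $L\to\infty$. Equations~(\ref{bounded}) and (\ref{UV}) give $\mathcal N_J\le e^{CJ}$ as long as $J\le CL$, so the transfer cannot happen in that range at $J=o(\ell)$. There are three regimes.

If $\ell/L\to0$, Eq.~(\ref{growth}) applies. The energy densities first become equal after
\begin{equation}
\label{Jstar}
J_*=\frac{\ln(1/\eta)}{-\ln\sin^2[\pi/(2n+2)]}\,[1+o(1)]
\end{equation}
zero crossings. This holds without exception if $\ell$ exceeds a fixed positive power of $\lambda$. Otherwise it holds, at fixed $\eta$, for all but a vanishing fraction of the values of $\lambda$. One exceptional set suffices for all $J\asymp\ell$, because Eq.~(\ref{weyl}) covers subintervals. For $n=2$,
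\begin{equation}
J_*=[1+o(1)]\,\log_2\frac{\Lambda}{g\Phi}.
\end{equation}
The leading term found in Ref.~\cite{EMM} is $2\ln(\Lambda/g\Phi)/\ln(1+4\pi^2/9)$. The true number is larger by about $21\%$.

If $\ell/L\to c$ with $0<c<C_n$, Eq.~(\ref{late}) applies. The transfer has not yet happened at $z=sL$ if $G(s)<c$, and it has happened if $G(s)>c$.

If $\ell/L\to c>C_n$, Eqs.~(\ref{late}) and (\ref{total}) give $\rho_\chi/\rho_\phi\le\exp\{-[c-C_n+o(1)]L\}$ at all times with $\ln J=o(L)$. The resonance ends before it has taken a significant part of the energy.

The threshold is therefore $C_n\lambda^{1/n}=\ln(1/\eta)$. For $n=2$ it corresponds to the critical mass
\begin{equation}
\label{mc}
m_c=\frac{C_2^2}{4}\,\frac{g\Phi^2}{\Lambda}\left(\ln\frac{\Lambda}{g\Phi}\right)^{-2}.
\end{equation}
In the limit $g\Phi/\Lambda\to0$, preheating completes the transfer if $m_\phi/m_c$ is any fixed number below one, and it fails if $m_\phi/m_c$ is any fixed number above one. That an expanding Universe eventually stops the resonance is well known~\cite{KLS,Dufaux}. Equation~(\ref{mc}) fixes the boundary, including its leading coefficient. Note that $m_c\ll\Phi$, so the condition $m_\phi\ll\Phi$ quoted in Ref.~\cite{EMM} is not sufficient for a field with a small amplitude.

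\section{Conclusion and discussion}

We have determined the leading exponent of the number density produced by the interaction $\phi^{2n}\chi^2$, from broad resonance until the resonance ends. We can now return to the questions of the Introduction.
\begin{enumerate}
\item The average of the logarithm gives the correct rate, even after the sum over the modes. For $\phi^4\chi^2$ the factor per crossing is $4$. Averaging Eq.~(\ref{usual}) itself, with the exact $N(0)=3$, would give $7$, and Eq.~(\ref{upper}) shows that no mode grows that fast.
\item The phases do not have to be random. Only combinations of them with non-negative coefficients appear, and these are equidistributed because the amplitude decays. The rate is the same in the irregular and in the slowly varying stage of broad resonance.
\item A weaker interaction can prevent the transfer. An operator of higher dimension amplifies more strongly at each crossing, but the total exponent grows only as $\lambda^{1/n}$.
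\end{enumerate}

These results have limits. They concern the linear theory on a fixed matter-dominated background, for a real field that passes through the origin. Back-reaction and rescattering are not included. The factors $e^{o(J)}$ are not determined, so the formulas are not precise when a few crossings suffice, as happens for $g\Phi\sim\Lambda$. Finally, $C_n$ is defined exactly by Eq.~(\ref{total}), but we have only located $C_2$ within the interval (\ref{C2}). A numerical evaluation of that integral would complete the prediction for the critical mass.

\begin{thebibliography}{99}
\bibitem{TB} J.~H.~Traschen and R.~H.~Brandenberger, Phys. Rev. D {\bf 42}, 2491 (1990).
\bibitem{KLS} L.~Kofman, A.~Linde and A.~A.~Starobinsky, Phys. Rev. D {\bf 56}, 3258 (1997), hep-ph/9704452.
\bibitem{Dufaux} J.~F.~Dufaux, G.~Felder, L.~Kofman, M.~Peloso and D.~Podolsky, JCAP {\bf 07}, 006 (2006), hep-ph/0602144.
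\bibitem{EIMM} S.~Enomoto, S.~Iida, N.~Maekawa and T.~Matsuda, ``Beauty is more attractive: particle production and moduli trapping with higher dimensional interaction,'' arXiv:1310.4751.
\bibitem{EM} S.~Enomoto and T.~Matsuda, ``The exact WKB for cosmological particle production,'' arXiv:2010.14835.
\bibitem{EMM} S.~Enomoto, N.~Maekawa and T.~Matsuda, ``Preheating with higher dimensional interaction,'' arXiv:1405.3012.
\bibitem{CNM} T.~Charters, A.~Nunes and J.~P.~Mimoso, ``Phase dynamics and particle production in preheating,'' hep-ph/0502053.
\bibitem{Herman} M.~R.~Herman, Comment. Math. Helv. {\bf 58}, 453 (1983).
\bibitem{AB} A.~Avila and J.~Bochi, Israel J. Math. {\bf 131}, 125 (2002).
\bibitem{Kruger} H.~Kr\"uger, ``Orthogonal polynomials on the unit circle with Verblunsky coefficients defined by the skew-shift,'' arXiv:1111.4019.
\bibitem{CS} W.~Craig and B.~Simon, Duke Math. J. {\bf 50}, 551 (1983).
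\bibitem{SZ} B.~Simon and Y.~Zhu, J. Funct. Anal. {\bf 140}, 541 (1996).
\bibitem{FK} A.~Fedotov and F.~Klopp, ``On the singular spectrum for adiabatic quasi-periodic Schr\"odinger operators on the real line,'' math-ph/0304035.
\bibitem{BGS} F.~Bezrukov, D.~Gorbunov and M.~Shaposhnikov, ``On initial conditions for the Hot Big Bang,'' arXiv:0812.3622, Appendix A.3.
\bibitem{AminB} M.~A.~Amin and D.~Baumann, ``From wires to cosmology,'' arXiv:1512.02637.
\bibitem{Sibuya} Y.~Sibuya, {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (North-Holland, 1975).
\bibitem{Dodonov} V.~V.~Dodonov and A.~V.~Dodonov, Entropy {\bf 25}, 2 (2023).
\bibitem{Voros} A.~Voros, Ann. Inst. H. Poincar\'e A {\bf 39}, 211 (1983).
\bibitem{ABB} Z.~Ahmed, C.~M.~Bender and M.~V.~Berry, ``Reflectionless potentials and PT symmetry,'' quant-ph/0508117.
\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974), Chap.~6.
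\bibitem{Titch} E.~C.~Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, 1986).
\bibitem{MO} V.~A.~Marchenko and I.~V.~Ostrovskii, Math. USSR Sbornik {\bf 26}, 493 (1975).
\end{thebibliography}

\end{document}
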